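\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\SE}{\mathscr{E}}
\newcommand{\SN}{\mathscr{N}}
\newcommand{\SO}{\mathscr{O}}
\newcommand{\ST}{\mathscr{T}}
\newcommand{\SX}{\mathscr{X}}
\newcommand{\SY}{\mathscr{Y}}
\newcommand{\SZ}{\mathscr{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\WY}{\widetilde{Y}}
\newcommand{\at}{\operatorname{at}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ks}{\operatorname{KS}}

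\title{K3 double structures on arbitrary surfaces and their smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\WY$ be a carpet, that is, a double structure on a smooth compact complex
surface $Y$. We prove that $\WY$ is a flat limit of $K3$ surfaces if and only if
its conormal bundle is $\omega_Y$ and $Y$ is a limit of smooth surfaces doubly
covered by $K3$ surfaces. The carpet need not be projective. If it lies in a
projective space and is smoothable, then it is smoothable inside that space, and
its Hilbert point is nonsingular exactly when $Y$ is an Enriques surface or a
weak del Pezzo surface.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this article is to decide which double structures on smooth
surfaces are degenerations of $K3$ surfaces. The known examples come from a
principle developed for curves by Fong~\cite{Fong} and Gonz\'alez~\cite{Gon}:
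when embeddings degenerate to a double cover, their images tend to degenerate to
a double structure. Gallego and Purnaprajna smoothed the $K3$ carpets on
rational normal scrolls (see~\cite{GP} and the appendix of~\cite{GGP12}).
Gallego, Gonz\'alez and Purnaprajna proved in~\cite{GGP} that projective $K3$
carpets on Enriques surfaces are smoothable. Their theorem was extended to
embedded ropes on Enriques manifolds by Mukherjee and Raychaudhury~\cite{MR},
and to projective $K3$ carpets on $\PP^2$ and on the Hirzebruch surfaces by
Bangere, Mukherjee and Raychaudhury~\cite{BMR}. The last of these degenerations
have since been applied to the extendability of $K3$ surfaces
(see~\cite{BM}, \cite{Muk}). All these smoothing theorems are sufficient
conditions, for projective double structures on particular varieties.

\medskip

Our main result is a necessary and sufficient condition, valid for every carpet
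on every surface. Call a smooth surface a \emph{$K3$ quotient} if it has a
finite double cover which is a $K3$ surface. We prove (see
Theorem~\ref{main}) that \emph{a carpet $\WY$ on a surface $Y$ is a flat limit
of $K3$ surfaces if and only if its conormal bundle is $\omega_Y$ and $Y$ is a
limit of $K3$ quotients, and that in this case every projective embedding of
$\WY$ admits an embedded smoothing}. In particular, smoothability depends only on
the support: if one $K3$ carpet on $Y$ is smoothable, all of them are. For
Enriques surfaces this removes from~\cite[Theorems 3.5 and 3.6]{GGP} both the
bound on the dimension of the ambient space and the projectivity hypothesis,
which fails for the very general $K3$ carpet by~\cite[Theorem 2.5]{GGP}.

\medskip

The hard part is necessity. The $K3$ surfaces in a given smoothing need not have
an involution, or even a nontrivial line bundle, and the deformations of a carpet
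may be obstructed. After some preliminaries in Section~\ref{first}, we deal with
this in Section~\ref{projective}. There we show that a smoothing can be replaced
by one to which prescribed line bundles extend (see Theorem~\ref{lifting}). For
normal crossing degenerations, statements of this kind go back to Friedman and
Scattone~\cite{FS} and use a description of the versal deformation. Our argument
needs no such description; it combines the Poisson structure of the fibers,
relative duality and a lower bound for the volume of the holomorphic $2$--form.
In Section~\ref{smoothing} we apply this result to the split carpet, deform its
retraction onto $Y$ to $K3$ double covers, and prove the main theorem.

\medskip

In Section~\ref{rational} we work out the criterion on rational surfaces. It
holds whenever $|-2K_Y|$ has a reduced member (see Theorem~\ref{reduced}). It
always holds if $K_Y^2\geq1$, it is equivalent to $h^0(-2K_Y)\geq2$ if
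$K_Y^2=0$, and it never holds if $K_Y^2\leq-11$; both bounds are sharp (see
Theorem~\ref{degree} and Remark~\ref{sharp}). Lastly, in
Section~\ref{hilbert.section} we determine which smoothable carpets have a
nonsingular Hilbert point (see Theorem~\ref{hilbert}). This contains the results
on Hilbert points of $K3$ carpets in~\cite[Theorem 4.1]{GP},
\cite[Theorem 4.3]{GGP} and~\cite[Theorem 1.2]{BMR}.

\medskip
\noindent
{\bf Convention.} We work with complex spaces. A surface is a compact connected
complex manifold of dimension $2$, and $K3$ surfaces are not assumed to be
projective. We write $\Delta$ for a small disc with coordinate $t$. Bases of
deformations are shrunk whenever necessary. Results of~\cite{GGP} are numbered
as in its arXiv version.

\section{Smoothable carpets. First properties}\label{first}

In this section we see that only $K3$ carpets on rational or Enriques surfaces
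can be limits of $K3$ surfaces, and we fix notation for their versal deformations.

\begin{definition}\label{defcarpet}
A \emph{carpet} on a surface $Y$ is a complex space $\WY$ with
$\WY_{\mathrm{red}}=Y$, such that the ideal $\SE$ of $Y$ has square zero and is
a line bundle on $Y$. We call $\SE$ the \emph{conormal bundle}. If $Y$ is regular
and $\omega_{\WY}\simeq\SO_{\WY}$, then $\WY$ is a \emph{$K3$ carpet}. A
\emph{smoothing} of $\WY$ is a proper flat family $\SX\to\Delta$ with
$\SX_0\simeq\WY$ whose other fibers are $K3$ surfaces. If one exists, $\WY$ is
\emph{smoothable}.
\end{definition}

We have $\omega_{\WY}|_Y=\omega_Y\otimes\SE^{-1}$, and a carpet on a regular
surface is a $K3$ carpet if and only if $\SE\simeq\omega_Y$
(see~\cite[Lemma 4.1 and Proposition 1.5]{GGP}). Every carpet is obtained by
gluing local copies of the algebra $\SO_Y\oplus\SE$ through automorphisms
$(g,e)\mapsto(g,e+\theta_{ij}g)$, and is determined by the class
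$\tau\in H^1(\ST_Y\otimes\SE)$ of the cocycle $(\theta_{ij})$
(see~\cite[Section 1]{BE}). Multiplying $\tau$ by a nonzero scalar does not change
the carpet. The class $\tau=0$ gives the \emph{split} carpet, which retracts onto
$Y$. Note that $\ST_Y\otimes\omega_Y\simeq\Omega_Y$.

Locally a carpet is the hypersurface $z^2=0$ in $\CC^3$. By the Weierstrass
preparation theorem, a deformation of it over a germ $(S,0)$ is therefore covered
by charts of the form
\begin{equation}\label{chart}
z^2=a(x,y,s),\qquad s\in S,\qquad a(x,y,0)=0.
\end{equation}

\begin{lemma}\label{section}
Let $\SX\to\Delta$ be a smoothing of a carpet. In each chart~\eqref{chart} write
$a=t^nh$, with $h$ not divisible by $t$. Then $n$ does not depend on the chart,
and the functions $h|_Y$ define a nonzero section of $\SE^{-2}$.
\end{lemma}

\begin{proof}
The Jacobian ideal of $\SX/\Delta$ is intrinsic and equals
$(z,a_x,a_y)\subset(z,t^n)$. So, if $z'^2=t^{n'}h'$ is a second chart, then
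locally $z'=vz+t^nw$. Here $v|_Y$ is the transition function between the
generators $z$ and $z'$ of $\SE$. Squaring gives
\[
t^{n'}h'=t^n(v^2h+2vwz+t^nw^2).
\]
Since $t$ is not a zero divisor, $n=n'$ and $h'|_Y=v^2h|_Y$.
\end{proof}

\begin{proposition}\label{necessary}
Let $\WY$ be a smoothable carpet on a surface $Y$. Then $Y$ is a rational or an
Enriques surface, $H^0(-2K_Y)\neq0$, and $\WY$ is a $K3$ carpet.
\end{proposition}

\begin{proof}
Let $f:\SX\to\Delta$ be a smoothing. The cycles $\SX_t$ and $2Y$ are homologous,
so the specialization homomorphism of rings $H^*(Y,\QQ)\to H^*(\SX_t,\QQ)$ is
nonzero in degree $4$. By Poincar\'e duality it is injective. Hence $b_1(Y)=0$,
and $c_1(\omega_{\WY}|_Y)$ is torsion. By Riemann--Roch,
$\chi(\SE)=\chi(\omega_Y)$, so $2=\chi(\SO_{\WY})=2\chi(\SO_Y)$. Thus
$q(Y)=p_g(Y)=0$ and $Y$ is projective.

Let $\sigma$ generate the line bundle $f_*\omega_{\SX/\Delta}$. It has no zeros
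on the smooth fibers, and $\sigma|_{\WY}\neq0$ because $\sigma$ is not divisible
by $t$. Its zero set has pure codimension one in $\SX$, so it is empty or equal to
$Y$. In the second case $\sigma|_{\WY}$ would be a nonzero section of
$\SE\otimes\omega_{\WY}|_Y=\omega_Y$, which is impossible. So $\omega_{\WY}$ is
trivial and $\SE\simeq\omega_Y$. By Lemma~\ref{section}, $H^0(-2K_Y)\neq0$. If
$H^0(2K_Y)=0$, then $Y$ is rational by Castelnuovo's criterion. Otherwise $2K_Y$
is trivial and $Y$ is an Enriques surface.
\end{proof}

We will use freely that $H^1(\SO_Y)$, $H^2(\SO_Y)$, $H^2(\Omega_Y)$ and
$H^2(\ST_Y)$ vanish on rational and Enriques surfaces.

\begin{remark}\label{versal}
Let $\WY$ be a $K3$ carpet on a rational or Enriques surface.

(1) Like every compact complex space, $\WY$ is the fiber over $0\in S$ of a proper
flat family $f:\SX\to S$ which is versal at every point $s\in S$
(see~\cite{Dou}, \cite{Gra} for existence and~\cite{Bin}, \cite{Fle} for
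openness). This means that, given a closed embedding of germs $T'\subset T$ and a
deformation of $\SX_s$ over $T$, any realization of its restriction to $T'$ as a
pullback by a map $T'\to(S,s)$ extends to $T$.

(2) We have $h^i(\SO_{\WY})=1,0,1$ for $i=0,1,2$. By cohomology and base change,
$f_*\SO_{\SX}=\SO_S$, $R^1f_*\SO_{\SX}=0$ and $R^2f_*\SO_{\SX}$ is a line bundle,
compatibly with any base change. We fix a generator $\eta$ of $R^2f_*\SO_{\SX}$.
Since $H^1(\omega_{\WY})=0$, a trivialization of $\omega_{\WY}$ extends to a
trivialization $\sigma$ of $\omega_{\SX/S}$, which we also fix.

(3) Let $S^\circ\subset S$ be the set of points with smooth fiber; its complement
is analytic. By (2), the fibers over $S^\circ$ are $K3$ surfaces. These are
unobstructed, so by versality $S^\circ$ is a manifold on which the
Kodaira--Spencer maps are surjective. By the curve selection lemma, $\WY$ is
smoothable if and only if $0\in\overline{S^\circ}$.
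\end{remark}

\begin{lemma}\label{closed}
Let $Y$ be a rational or an Enriques surface.
\begin{enumerate}
\item If some $K3$ carpet on $Y$ is smoothable, so is the split one.
\item Let $\SY\to T$ be a deformation of $Y=\SY_0$ over a manifold. Suppose that,
for a sequence of points $t$ tending to $0$, all $K3$ carpets on $\SY_t$ are
smoothable. Then all $K3$ carpets on $Y$ are smoothable.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a $K3$ carpet $\WY$ on $Y$ has a deformation over $(T,0)$ whose
fibers over a sequence $t_j\to0$ are smoothable carpets. This deformation is
induced by a map $g:T\to S$. By versality at $g(t_j)$, we have
$g(t_j)\in\overline{S^\circ}$. So $0\in\overline{S^\circ}$ and $\WY$ is smoothable.

For (1), apply this to the family of carpets with classes $t\tau$, $t\in\CC$.
For (2), note that the Hodge numbers of $\SY_t$ are constant, so any class in
$H^1(\ST_Y\otimes\omega_Y)$ extends to
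$H^1(\SY,\ST_{\SY/T}\otimes\omega_{\SY/T})$. Gluing with a cocycle for the
extended class gives a flat family of $K3$ carpets on the surfaces $\SY_t$.
\end{proof}

\section{Projective and non--projective smoothings}\label{projective}

A line bundle on a $K3$ carpet extends over a hypersurface of the versal
deformation space. A priori this hypersurface might parametrize only singular
fibers. The next theorem, which is the key to the article, rules this out.

\begin{theorem}\label{lifting}
Let $\WY$ be a smoothable carpet on $Y$. Let $L_1,\dots,L_r$ be line bundles on
$\WY$ whose restrictions to $Y$ are pairwise orthogonal and have nonzero
self--intersection. Then $\WY$ has a smoothing to which every line bundle $L$ on
$\WY$ with $c_1(L)\in\sum\QQ\,c_1(L_i)\subset H^2(Y,\QQ)$ extends.
\end{theorem}

The proof needs three lemmas. We keep the notation of Remark~\ref{versal}.
For a map $T\to S$ we write $f:\SX_T\to T$ for the induced family and $\LL$ for
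its relative cotangent complex. By~\eqref{chart}, $\LL$ is locally a complex of two
vector bundles, in degrees $-1$ and $0$, and it commutes with base change.
Extensions of $\SX_T$ to $T[\epsilon]=T\times\operatorname{Spec}\CC[\epsilon]/(\epsilon^2)$
are classified by $H^1(\LL^\vee)=\Ext^1(\LL,\SO)$. A line bundle $L$ on $\SX_T$
has an Atiyah class $\at(L)\in H^1(\LL)$, whose image in $H^1(\Omega_{\SX_T/T})$
is, up to sign, the logarithmic derivative of its transition functions. It
extends to the deformation given by $b\in H^1(\LL^\vee)$ if and only if
$b\cup\at(L)\in H^2(\SO)$ is zero (see~\cite[Sections 3 and 4]{BF}).

Let $L$ be a line bundle on $\WY$. After shrinking $S$, its Chern class extends to
$m_L\in H^2(\SX,\ZZ)$. Write the image of $m_L$ in $R^2f_*\SO_{\SX}$ as
$\lambda_L\eta$. Then $\lambda_L$ is a holomorphic function on $S$ with
$\lambda_L(0)=0$, and its germ at $0$ depends additively on $c_1(L)$.

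\begin{lemma}\label{lambda}
\begin{enumerate}
\item Let $g:(T,t)\to S$ be a map from a germ. Then $m_L$ is the class of a line
bundle on $\SX_T$ if and only if $g^*\lambda_L=0$. This line bundle is unique; we
denote it again by $L$.
\item Let $\lambda_L(s)=0$ and let $v$ be a Zariski tangent vector to $S$ at $s$,
with Kodaira--Spencer class $\ks(v)$. Then $v(\lambda_L)=0$ if and only if
$\ks(v)\cup\at(L)=0$ on $\SX_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the exponential sequence and Remark~\ref{versal}, (2). Part
(2) is the case $T=\operatorname{Spec}\CC[\epsilon]/(\epsilon^2)$.
\end{proof}

There is a canonical map $\Omega^2_{\SX/S}\to\omega_{\SX/S}$, which on a
hypersurface chart $F=0$ sends $\gamma$ to the residue of $dF\wedge\gamma/F$.
Dividing by $\sigma$ we get an alternating form on $\Omega_{\SX/S}$. Hence for any
$T\to S$ we have a morphism
\[
P:\LL\longrightarrow\Omega_{\SX_T/T}\longrightarrow
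\mathscr Hom(\Omega_{\SX_T/T},\SO)\longrightarrow\LL^\vee,
\]
compatible with base change. If $\beta\in H^1(\LL)$, then $P(\beta)$ comes from
the first cohomology group of a sheaf. Therefore \emph{$P(\beta)$ vanishes
locally on $\SX_T$}. We put $\langle\beta,\beta'\rangle=P(\beta)\cup\beta'$, and
regard it as a function on $T$ by means of $\eta$.

\begin{lemma}\label{pairing}
There is a constant $\kappa\neq0$ such that
$\langle\at(L),\at(L')\rangle=\kappa\,(L|_Y\cdot L'|_Y)$ for all line bundles
$L,L'$ on $\WY$.
\end{lemma}

\begin{proof}
For $F=z^2$ we have $dF\wedge\gamma=2z\,dz\wedge\gamma$. So the map
$\Omega^2_{\WY}\to\omega_{\WY}\simeq\SO_{\WY}$ is the restriction
$\Omega^2_{\WY}\to\Omega^2_Y$ followed by an isomorphism of $\Omega_Y^2$ onto
$\SE$. The map $H^2(\SE)\to H^2(\SO_{\WY})$ is bijective, and the cup product
$H^1(\Omega_Y)\times H^1(\Omega_Y)\to H^2(\Omega_Y^2)$ computes intersection
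numbers.
\end{proof}

\begin{lemma}\label{volume}
The integrals $\int_{\SX_s}\sigma\wedge\overline\sigma$, for $s\in S^\circ$ near
$0$, are bounded below by a positive constant.
\end{lemma}

\begin{proof}
In a chart~\eqref{chart}, the form $\sigma$ is $g\,dx\wedge dy/z$ on the smooth
fibers, where $g$ is a unit on the whole chart. After shrinking, $|g|$ is bounded
below, $|z|$ is bounded above, and each fiber of the chart is a double cover of a
fixed bidisc in the $(x,y)$--plane. Integrate over this part of $\SX_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lifting}]
By Proposition~\ref{necessary}, Remark~\ref{versal} applies. Put
$\lambda_i=\lambda_{L_i}$ and
\[
S_k=\{\lambda_1=\dots=\lambda_k=0\},\qquad S_k^\circ=S_k\cap S^\circ.
\]
By Lemma~\ref{pairing}, the matrix
$G_k=(\langle\at(L_i),\at(L_j)\rangle)_{i,j\leq k}$ of holomorphic functions on
$S_k$ is invertible at $0$. We shrink $S$ so that $G_k$ is invertible on $S_k$
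for all $k$, and so that Lemma~\ref{volume} holds on $S^\circ$. At a point of
$S_k^\circ$ the classes $\at(L_1),\dots,\at(L_k)$ are then linearly independent. By
Lemma~\ref{lambda}, (2), Serre duality and the surjectivity of $\ks$, so are
$d\lambda_1,\dots,d\lambda_k$. Thus $S_k^\circ$ is a submanifold of $S^\circ$,
cut out transversally by these functions.

We prove by induction that $0\in\overline{S_k^\circ}$. For $k=0$ this is the
hypothesis. For $k=r$ it gives a map $(\Delta,0)\to(S_r,0)$ sending
$\Delta-\{0\}$ to $S^\circ$. If $L$ is as in the statement, $\lambda_L$ is a
rational combination of the $\lambda_i$, so the theorem then follows from
Lemma~\ref{lambda}, (1). Suppose, for a contradiction, that
$0\in\overline{S_{k-1}^\circ}$ and $0\notin\overline{S_k^\circ}$. Shrinking $S$,
we may assume that $S_k^\circ$ is empty.

\medskip
\noindent{Step 1.} \emph{We pass to a general point of the divisor $\lambda_k=0$.}
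The closure of $S_{k-1}^\circ$ is a union of irreducible components of
$(S_{k-1})_{\mathrm{red}}$. Let $Z$ be its normalization and let $\nu:Z\to S$ be
the natural map. It is finite, and is an isomorphism over $S_{k-1}^\circ$. The
function $\nu^*\lambda_k$ vanishes over $0$ and has no zeros on the dense set
$\nu^{-1}(S^\circ)$. So its zero set $D$ is nonempty, has pure codimension one,
and is a union of irreducible components of $Z-\nu^{-1}(S^\circ)$.

At a general point $p\in D$, both $Z$ and $D$ are smooth and $\nu|_D$ is an
immersion. Thus $p$ has a neighborhood $U$ with coordinates $u,y_1,\dots,y_d$
centered at $p$ such that the $y_j$ are pullbacks of functions defined near
$\nu(p)\in S$,
\begin{equation}\label{coords}
\nu^*\lambda_k=u^n\quad\text{for some }n\geq1,
\end{equation}
and $\nu$ embeds $U-D=\{u\neq0\}$ as an open subset of $S_{k-1}^\circ$. From now
on $f$ is the family $\SX_U\to U$. Its singular fibers are exactly those over $D$.

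Represent $Rf_*\LL$ near $p$ by a bounded complex $K^\bullet$ of free
$\SO_U$--modules of finite rank. Its fiber at $q\in U$ computes
$H^*(\SX_q,\LL)$. After moving $p$ along $D$ we may choose bases in which
$d^1:K^1\to K^2$ is
\begin{equation}\label{smith}
d^1(v_1,v_2,\dots)=(u^{e_1}v_1,\dots,u^{e_l}v_l,0,\dots,0),\qquad e_j\geq0.
\end{equation}
Indeed, at a general point of $D$ an entry of least order along $D$ is a power
of $u$ times a unit and divides all other entries, so one can clear its row and
column and repeat.

For $i<k$ we have classes $\alpha_i=\at(L_i)\in H^1(\SX_U,\LL)$. Since
$\nu(p)\in S_k$, we also have a class $\alpha=\at(L_k)\in H^1(\SX_p,\LL)$.

\medskip
\noindent{Step 2.} \emph{Let $b\in(R^1f_*\LL^\vee)_p$ satisfy
\begin{equation}\label{conditions}
b\cup\alpha_i=0\ \text{ for } i<k,\qquad b(p)\cup\alpha\neq0,
\end{equation}
where $b(p)$ is the restriction to $\SX_p$. Then there are holomorphic functions
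$c,c_1,\dots,c_d$ near $p$, with $c(p)\neq0$, such that the vector field
\begin{equation}\label{zeta}
\zeta=\frac cn\,\frac{\partial}{\partial u}
+u^{n-1}\sum_jc_j\frac{\partial}{\partial y_j}
\end{equation}
has Kodaira--Spencer class $u^{n-1}b$.}

The class $b$ defines an extension of $\SX_U$ to $U[\epsilon]$. By versality at
$\nu(p)$, it is induced by a map $U[\epsilon]\to S$ extending $\nu$. This map is a
derivation $\delta:\nu^{-1}\SO_S\to\SO_U$ with Kodaira--Spencer class $b$. Put
$c=\delta(\lambda_k)$ and $c_j=\delta(y_j)$. We apply Lemma~\ref{lambda}, (2) to
the tangent vectors $\delta(q)$, $q\in U$. By~\eqref{conditions}, we get
$\delta(\lambda_i)=0$ for $i<k$ and $c(p)\neq0$. So over $U-D$ the derivation
$\delta$ is tangent to $S_{k-1}^\circ$, that is, it is a vector field on $U-D$.
By~\eqref{coords} this field is $u^{1-n}\zeta$. Hence
$\zeta\circ\nu^*=u^{n-1}\delta$ on $U-D$, and by continuity on $U$. The
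Kodaira--Spencer class of a derivation depends $\SO_U$--linearly on it, so the
claim follows.

\medskip
\noindent{Step 3.} \emph{The class $\alpha$ is not the restriction of an element
of $(R^1f_*\LL)_p$.}

Suppose that $\alpha=\beta(p)$. Since $G_{k-1}$ is invertible, we can subtract
from $\beta$ an $\SO_U$--linear combination of the $\alpha_i$ to obtain $\beta'$
with $\langle\beta',\alpha_i\rangle=0$ for $i<k$. Then
$\langle\beta'(p),\alpha\rangle$ is the value at $\nu(p)$ of
$\det G_k/\det G_{k-1}$, which is not zero. So $b=P(\beta')$
satisfies~\eqref{conditions}. Let $\zeta$ be the vector field given by Step 2. Its
Kodaira--Spencer class $u^{n-1}P(\beta')$ vanishes locally on $\SX_U$. Hence
$\zeta$ lifts to a vector field on a neighborhood in $\SX_U$ of any point of
$\SX_p$. The flow of such a lift covers the flow of $\zeta$, which is transversal
to $D$ at $p$. So each germ of $\SX_p$ is isomorphic to a germ of a fiber over
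$U-D$. Then $\SX_p$ is smooth, which is false.

\medskip
\noindent{Step 4.} \emph{Some $b\in(R^1f_*\LL^\vee)_p$ which is killed by a power
of $u$ satisfies~\eqref{conditions}.}

We use relative duality for proper holomorphic maps~\cite{RRV}. For our flat
Gorenstein family it provides a trace $R^2f_*\omega_{\SX_U/U}\to\SO_U$, equal up
to a constant to integration along the fibers over $U-D$, such that cup product
and trace induce isomorphisms
\[
Rf_*(M^\vee\otimes\omega_{\SX_U/U})[2]\simeq(Rf_*M)^\vee
\]
for all perfect complexes $M$. The case $M=\SO$ shows that the trace is an
isomorphism. In particular,
\begin{equation}\label{trace}
q\longmapsto\int_{\SX_q}\eta\wedge\sigma
\quad\text{extends from $U-D$ to a holomorphic unit on $U$.}
\end{equation}
The case $M=\LL$ identifies $R^1f_*\LL^\vee$ with the linear forms on $K^1$ that
vanish on the image of $K^0$, modulo those that factor through $d^1$. Up to a
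unit, cup product becomes evaluation, both over $U$ and on each fiber.

Represent $\alpha$ by a cocycle $v=(v_1,v_2,\dots)$ in the fiber of $K^1$ at $p$.
If $v_1=\dots=v_l=0$, then by~\eqref{smith} the constant vector $v$ is a cocycle of
$K^\bullet$, contrary to Step 3. So $v_j\neq0$ for some $j\leq l$. Let $\phi$ be
the $j$th coordinate on $K^1$. Then $u^{e_j}\phi$ factors through $d^1$. Hence
$\phi$ vanishes on the image of $K^0$, and defines a class $b$ with $u^{e_j}b=0$
and $b(p)\cup\alpha\neq0$. Finally $b\cup\alpha_i=0$ for $i<k$, because
$R^2f_*\SO$ has no torsion.

\medskip
\noindent{Step 5.} \emph{We contradict Lemma~\ref{volume}.}
Apply Step 2 to the class of Step 4 and put
\[
V=\frac uc\,\zeta=\frac un\,\frac{\partial}{\partial u}
+u^n\sum_j\frac{c_j}{c}\,\frac{\partial}{\partial y_j}.
\]
Let $q(t)$, for real $t\geq0$, be the trajectory of $-V$ starting at a point of
$U-D$ close to $p$. Along it, $u(t)=e^{-t/n}u(0)$ and
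$|y_j'(t)|\leq C|u(0)|^ne^{-t}$, with $C$ independent of the starting point. So the
trajectory exists for all $t\geq0$, avoids $D$, and stays in a compact
neighborhood of $p$.

The Kodaira--Spencer class of $V$ is zero on $U-D$. Therefore the line $H^{2,0}$
is parallel along the trajectory. Identifying the groups $H^2(\SX_{q(t)},\CC)$ by
parallel transport, we may write $[\sigma_{q(t)}]=\mu(t)[\sigma_{q(0)}]$. The
class $m=m_{L_k}$ is parallel, so
\[
\mu(t)\int_{\SX_{q(0)}}m\wedge\sigma=\int_{\SX_{q(t)}}m\wedge\sigma
=u(t)^n\int_{\SX_{q(t)}}\eta\wedge\sigma .
\]
By~\eqref{trace}, the right-hand side is nonzero at $t=0$ and tends to $0$ as
$t\to\infty$. Thus $\mu(t)\to0$, and
\[
\int_{\SX_{q(t)}}\sigma\wedge\overline\sigma
=|\mu(t)|^2\int_{\SX_{q(0)}}\sigma\wedge\overline\sigma\longrightarrow0.
\]
This contradicts Lemma~\ref{volume} and completes the induction.
\end{proof}

As a first application, analytic and embedded smoothability are the same thing.

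\begin{corollary}\label{embedded}
Let $\WY\subset\PP^N$ be a smoothable carpet. Then $H^i(\SO_{\WY}(1))=0$ for
$i>0$. Moreover, there are a smooth pointed affine curve $(T,0)$ and a closed
subscheme of $\PP^N_T$, flat over $T$, whose fiber over $0$ is $\WY$ and whose
other fibers are $K3$ surfaces.
\end{corollary}

\begin{proof}
By Proposition~\ref{necessary}, $\SO_{\WY}(1)$ is an extension of $\SO_Y(1)$ by
$\omega_Y(1)$. Kodaira vanishing applies to $\omega_Y(1)$, and to $\SO_Y(1)$ if
$Y$ is an Enriques surface. Let $Y$ be rational and let $H$ be a smooth
hyperplane section. As $-2K_Y$ is effective and nonzero,
$H^2=2g(H)-2-K_Y\cdot H>2g(H)-2$. So $H^1(\SO_H(1))=0$, and the restriction
sequence gives $H^i(\SO_Y(1))=0$ for $i>0$.

By Theorem~\ref{lifting}, $\SO_{\WY}(1)$ extends to some smoothing
$\SX\to\Delta$. By the vanishing, the $N+1$ sections that embed $\WY$ extend as
well, and they embed $\SX$ in $\PP^N\times\Delta$. So the Hilbert point of $\WY$
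lies in the closure of the Zariski open set parametrizing $K3$ surfaces. Take for
$T$ an open subset of the normalization of a curve that passes through this point
and meets that open set.
\end{proof}

\section{Deformation of morphisms and the smoothing criterion}\label{smoothing}

We now state and prove the main theorem. Its two implications are two ways of
passing between carpets and double covers: a deformation of a cover can be
pinched to a smoothing, and a suitable smoothing of the split carpet is a family
of covers.

\begin{definition}
A surface $Y$ is a \emph{$K3$ quotient} if there is a finite map $\pi:X\to Y$ of
degree $2$ with $X$ a $K3$ surface. It is a \emph{limit of $K3$ quotients} if it
is the central fiber of a proper smooth family over $\Delta$ whose other fibers
are $K3$ quotients.
\end{definition}

The involution of such a cover has no isolated fixed points, so it is
non--symplectic, and $\pi_*\SO_X=\SO_Y\oplus\omega_Y$. The $K3$ quotients are the
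Enriques surfaces and the rational surfaces with a smooth, possibly disconnected,
curve in $|-2K_Y|$. The covers were classified by Nikulin (see~\cite{AN}). A limit
of $K3$ quotients is again rational or Enriques.

\begin{theorem}\label{main}
Let $\WY$ be a carpet with conormal bundle $\SE$ on a surface $Y$. The following
conditions are equivalent:
\begin{enumerate}
\item $\WY$ is smoothable;
\item $\SE\simeq\omega_Y$ and $Y$ is a limit of $K3$ quotients.
\end{enumerate}
If $\WY$ is a closed subscheme of $\PP^N$, they are also equivalent to:
\begin{enumerate}
\item[(3)] $\WY$ is the flat limit of an algebraic family of $K3$ surfaces
embedded in $\PP^N$.
\end{enumerate}
\end{theorem}

We need two propositions. The first is a version, free of any embedding, of the
correspondence between double structures and first--order deformations of covers
found in~\cite{Gon} and used in~\cite{GGP}. The image of a family of morphisms is
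replaced by a pinching in the sense of Ferrand~\cite{Fer}.

\begin{proposition}\label{pinch}
Every $K3$ carpet on a $K3$ quotient is smoothable.
\end{proposition}

\begin{proof}
Let $\pi:X\to Y$ be the cover and let $\tau\in H^1(\ST_Y\otimes\omega_Y)$ be the
class of the carpet. The differential of $\pi$ maps the anti--invariant part of
$\pi_*\ST_X$ isomorphically onto the summand $\ST_Y\otimes\omega_Y$ of
$\pi_*\pi^*\ST_Y$. This is clear where $\pi$ is \'etale. Where $\pi$ is given by
$w^2=x$, the basis $\partial_w$, $w\partial_y$ is sent to the basis
$2w\partial_x$, $w\partial_y$. So $\tau$ lifts to a class $\theta\in H^1(\ST_X)$.
As $X$ is unobstructed, there is a family of $K3$ surfaces $\SX\to\Delta$ with
$\SX_0=X$ and Kodaira--Spencer class $\theta$.

Let $\SZ$ be the Hausdorff space obtained from $\SX$ by identifying the points of
$\SX_0$ that have the same image in $Y$. Let $\SO_{\SZ}$ consist of the holomorphic
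functions on $\SX$ whose restriction to $\SX_0$ comes from $Y$. Near a fiber of
$\pi$, write $X$ as $w^2=h(x,y)$ and choose a product structure on $\SX$ over
$\Delta$. The functions in $\SO_{\SZ}$ are then those of the form
$g_1(x,y,t)+tw\,g_2(x,y,t)$. Putting $z=tw$, we see that $\SZ$ is locally the
hypersurface $z^2=t^2h(x,y)$. Hence $\SZ$ is a complex space, proper and flat over
$\Delta$, and $\SZ_t=\SX_t$ for $t\neq0$. Its central fiber is a carpet on $Y$
with conormal bundle
\[
t\SO_{\SX}/t\SO_{\SZ}\simeq\pi_*\SO_X/\SO_Y=\omega_Y.
\]
Each local product structure extends functions $g$ on $Y$ to functions on $\SZ$,
and so gives a local splitting of $\SZ_0$. Modulo $t^2\SO_{\SX}$, two such
extensions of $g$ differ by $t\,\theta_{ij}(\pi^*g)$, where $(\theta_{ij})$ is a
cocycle for $\theta$. Therefore the class of $\SZ_0$ is $\tau$.
\end{proof}

The second proposition is in the spirit of Horikawa's costability
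theorem~\cite{Hor}. Here the obstruction space is not zero, but line bundles
detect all of it.

\begin{proposition}\label{retraction}
Let $X_0$ be the split $K3$ carpet on a rational or Enriques surface $Y$, with
retraction $\rho_0:X_0\to Y$. Suppose that $X_0$ has a smoothing $\SX\to\Delta$ to
which $\rho_0^*L$ extends for every $L\in\operatorname{Pic}Y$. Then $Y$ is a limit
of $K3$ quotients.
\end{proposition}

\begin{proof}
Let $X_n$ be the restriction of $\SX$ to $\CC[t]/(t^{n+1})$. We construct
compatible deformations $Y_n$ of $Y$ over these rings, together with morphisms
$\rho_n:X_n\to Y_n$. Given $\rho_n$, choose an extension $Y_{n+1}$ of $Y_n$; this
is possible because $H^2(\ST_Y)=0$. On the members of an affine cover of $Y$, the
map $\rho_n$ lifts to maps $\rho^{(i)}$ from $X_{n+1}$ to $Y_{n+1}$. Their
differences $t^{n+1}\theta_{ij}$ define the obstruction to a global lifting,
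\[
\theta\in H^1(\rho_0^*\ST_Y)=H^1(\ST_Y)\oplus H^1(\ST_Y\otimes\omega_Y).
\]
Changing $Y_{n+1}$ by an element of $H^1(\ST_Y)$ changes the first component of
$\theta$ by that element. So we may assume that
$\theta\in H^1(\ST_Y\otimes\omega_Y)$.

Any $L\in\operatorname{Pic}Y$ extends to a line bundle on $Y_{n+1}$, with
transition functions $g_{ij}$, say. Let $L_n$ be its restriction to $Y_n$. The
functions $\rho^{(i)*}g_{ij}$ lift the transition functions of $\rho_n^*L_n$, and
their coboundary is
\[
\rho^{(j)*}g_{jk}\,/\,\rho^{(i)*}g_{jk}=1+t^{n+1}\theta_{ij}(d\log g_{jk}).
\]
Thus the obstruction to extending $\rho_n^*L_n$ to $X_{n+1}$ is a nonzero
multiple of $\theta\cup c_1(L)\in H^2(\omega_Y)=H^2(\SO_{X_0})$. Since
$H^1(\SO_{X_0})=0$, the bundle $\rho_n^*L_n$ is the only extension of $\rho_0^*L$
to $X_n$, so by hypothesis this obstruction vanishes. The classes $c_1(L)$ span
$H^1(\Omega_Y)$, because $p_g(Y)=0$. By Serre duality $\theta=0$, and
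$\rho_{n+1}$ exists.

An ample line bundle on $Y$ extends compatibly to all the $Y_n$, and pulls back
to ample line bundles on the $X_n$. By Grothendieck's existence theorem, the
$\rho_n$ come from a morphism $X_R\to Y_R$ of flat projective schemes over
$R=\CC[[t]]$. The scheme $Y_R$ is smooth over $R$ and the morphism is finite and
flat of degree $2$, since this is so on the closed fibers. A power of $t$ lies in
the Jacobian ideal of $\SX/\Delta$ along $X_0$. By Krull's intersection theorem
the same holds for $X_R/R$, so by properness the generic fiber of $X_R$ is smooth.

This double cover descends, with the same properties, to a finitely generated
$\CC$--subalgebra $A\subset R$. The closed point of $\operatorname{Spec}R$ maps to
a point of the variety $\operatorname{Spec}A$ over which the cover is $\rho_0$.
Restrict to the normalization of a curve that passes through this point and meets
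the open set over which $X_A$ is smooth. We obtain a smooth family with central
fiber $Y$, whose nearby fibers are doubly covered by smooth deformations of $X_0$.
These are $K3$ surfaces by Remark~\ref{versal}, (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition (2) implies (1) by Proposition~\ref{pinch} and Lemma~\ref{closed}, (2).
(For Hirzebruch surfaces, specialization arguments of this kind appear
in~\cite{GP} and~\cite{BMR}.) Assume (1). By Proposition~\ref{necessary},
$\SE\simeq\omega_Y$ and $Y$ is rational or Enriques. By Lemma~\ref{closed}, (1),
the split carpet $X_0$ is smoothable. Choose line bundles on $Y$ whose classes form
an orthogonal basis of $H^2(Y,\QQ)$, and apply Theorem~\ref{lifting} to their
pullbacks to $X_0$. The resulting smoothing satisfies the hypothesis of
Proposition~\ref{retraction}, so (2) holds. Finally, (1) and (3) are equivalent by
Corollary~\ref{embedded}.
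\end{proof}

On an Enriques surface the theorem takes the following form, in which the link
with the \'etale cover established in~\cite{GGP} holds for every smoothing.

\begin{corollary}\label{enriques}
Let $Y$ be an Enriques surface with $K3$ cover $\pi:X\to Y$. Every $K3$ carpet
$\WY$ on $Y$ is smoothable, and is smoothable inside any projective space that
contains it. After the base change $t\mapsto t^2$, the normalization of any
smoothing of $\WY$ is a smooth family of $K3$ surfaces with central fiber $X$, and
the normalization map restricts to $\pi$ on $X$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{main}. The section in
Lemma~\ref{section} has no zeros, since $\omega_Y^{-2}$ is trivial. So after the
base change the smoothing is locally $z^2=t^{2n}h$, with $h$ a unit. Its
normalization $w^2=h$, where $w=z/t^n$, is smooth over $\Delta$. The central fiber
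is thus a $K3$ surface, and it is an \'etale double cover of $Y$.
\end{proof}

\section{Smoothable and non--smoothable $K3$ carpets on rational surfaces}\label{rational}

By Theorem~\ref{main}, either all the $K3$ carpets on a rational surface $Y$ are
smoothable or none is. In this section we give conditions on $Y$ itself that
decide between the two cases.

Let $\SY\to T$ be the Kuranishi family of $Y$. The base is smooth, the fibers are
rational, and the Kodaira--Spencer map is surjective at each point of $T$. Since
$H^2(-2K_Y)=0$, the cohomology of $\omega_{\SY/T}^{-2}$ is computed, after any
base change, by a map
\[
\psi:\SO_T^{\,n_0}\longrightarrow\SO_T^{\,n_1},\qquad
n_0-n_1=\chi(-2K_Y)=1+3K_Y^2 .
\]
The first result uses a dimension count for equimultiple deformations, of the
kind familiar from the study of Severi varieties.

\begin{theorem}\label{reduced}
Let $Y$ be a rational surface such that $|-2K_Y|$ contains a reduced curve. Then
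every $K3$ carpet on $Y$ is smoothable.
\end{theorem}

\begin{proof}
The plane is a $K3$ quotient, so let $Y\neq\PP^2$. The space
$W=\{(t,s)\in T\times\CC^{n_0}:\psi(t)s=0\}$ parametrizes the pairs with
$s\in H^0(\SY_t,-2K)$. At each point its dimension is at least
$\dim T+\chi(-2K_Y)$. Replace $W$ by an arbitrarily small neighborhood of a point
defining the given curve, so that all the curves $s=0$ are reduced. By
Proposition~\ref{pinch} and Lemma~\ref{closed}, (2), it is enough to show that one
of them is smooth. Suppose that none is.

On some open subset of the smooth locus of $W_{\mathrm{red}}$, the largest
multiplicity of a point of the curve is a constant $m\geq2$. By Sard's theorem,
over a smaller open subset a point of multiplicity $m$ can be chosen
holomorphically. Let $w$ lie in this subset, and let $o\in B\subset Y'$ be the
corresponding point, curve and surface. Consider the exact sequence
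\begin{equation}\label{log}
0\longrightarrow\Theta\longrightarrow\ST_{Y'}\longrightarrow\SO_B(B)
\longrightarrow\ST^1_B\longrightarrow0,
\end{equation}
where $\Theta$ is the sheaf of vector fields tangent to $B$, and
$\ST_B^1\simeq\SO/(g,g_x,g_y)$ for a local equation $g$ of $B$. The sheaf $\Theta$ is
reflexive, hence locally free, of rank $2$ and determinant $-K_{Y'}-B=K_{Y'}$. By
Serre duality, $h^2(\Theta)=h^0(\Theta)$.

First--order deformations of the pair $(Y',B)$ are classified by the
hypercohomology group $\mathbb H^1$ of $\ST_{Y'}\to\SO_B(B)$. There are natural maps
\[
T_wW\longrightarrow\mathbb H^1\longrightarrow H^0(\ST^1_B).
\]
The kernel of the second is $H^1(\Theta)$. The kernel of the first projects into
the kernel of the Kodaira--Spencer map of $\SY$, which has dimension
$\dim T-h^1(\ST_{Y'})$. It meets the vertical subspace $H^0(-2K_{Y'})$ in the
sections whose restriction to $B$ comes from $H^0(\ST_{Y'})$, and these form a
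space of dimension $1+h^0(\ST_{Y'})-h^0(\Theta)$. Adding up and using~\eqref{log},
the kernel of the composition has dimension at most
\begin{multline*}
\dim T+1+\chi(\ST_{Y'})-\chi(\Theta)+h^2(\Theta)\\
=\dim T+\chi(-2K_{Y'})-h^0(\ST_B^1)+h^0(\Theta).
\end{multline*}
So the image of $T_wW_{\mathrm{red}}$ in $H^0(\ST_B^1)$ has codimension at most
$h^0(\Theta)$. On the other hand, in coordinates centered at the moving point of
multiplicity $m$, the derivatives of $g$ along $W_{\mathrm{red}}$ lie in
$\mathfrak m_o^m$. Since $g_x,g_y\in\mathfrak m_o^{m-1}$, we get
\begin{equation}\label{many}
h^0(\Theta)\geq\dim\SO_{Y',o}/(\mathfrak m_o^m,g_x,g_y)\geq\binom{m+1}{2}-2.
\end{equation}

As $Y'\neq\PP^2$, it has a morphism to $\PP^1$ with general fiber $\PP^1$, and
every vector field on $Y'$ descends to the base. The reduced curve $B$ meets a
general fiber transversally in four points. A vertical field tangent to $B$
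vanishes at these points, so it is zero. Hence $h^0(\Theta)\leq3$, and
\eqref{many} forces $m=2$ and $h^0(\Theta)\geq1$. But if $m=2$, the double cover of
$Y'$ branched along $B$ has only singularities of type $A$, and its minimal
resolution is a $K3$ surface. A vector field tangent to $B$ lifts to the cover and
then to its minimal resolution, so it is zero. This is a contradiction.
\end{proof}

\begin{theorem}\label{degree}
Let $\WY$ be a $K3$ carpet on a rational surface $Y$.
\begin{enumerate}
\item If $K_Y^2\geq1$, then $\WY$ is smoothable.
\item If $K_Y^2=0$, then $\WY$ is smoothable if and only if $h^0(-2K_Y)\geq2$.
\item If $K_Y^2\leq-11$, then $\WY$ is not smoothable.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The surface $Y$ is $\PP^2$, or is obtained from a Hirzebruch surface $\FF_e$ by
at most seven blow--ups. Deforming $\FF_e$ to $\FF_0$ or $\FF_1$ and moving the
centers to general position, we see that $Y$ is a limit of del Pezzo surfaces. On
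these $|-2K|$ is base--point--free, so they are $K3$ quotients.

(3) A $K3$ quotient has $10-K^2=\operatorname{rk}\operatorname{Pic}\leq20$, and
$K^2$ is constant in smooth families.

(2) Let $Y'$ be a rational $K3$ quotient with $K^2=0$ and branch curve $B$. Then
$\SO_B(B)=\omega_B^{2}$ has total degree $0$, so some component of $B$ has positive
genus. Hence $h^0(-2K_{Y'})=1+h^0(\omega_B^2)\geq2$. By Theorem~\ref{main} and
semicontinuity, the condition is necessary.

Conversely, assume $h^0(-2K_Y)\geq2$. Since $n_0-n_1=1$, the reduced locus
$T'\subset T$ where $h^0(-2K)\geq2$ is determinantal, of codimension at most $2$ at
each of its points. Stratify the relative Hilbert scheme of curves over $T'$ by
countably many manifolds. By Sard's theorem, there are smooth points $t\in T'$,
arbitrarily close to $0$, such that every curve on $Y'=\SY_t$ extends to first
order along every vector in $T_tT'$. Write $K=K_{Y'}$. By Theorem~\ref{reduced} and
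Lemma~\ref{closed}, (2), it suffices to find a reduced curve in $|-2K|$.

Suppose that $-K$ is nef, and let $M\neq0$ be the moving part of $|-2K|$. Then
$K\cdot M=0$ and $M^2\geq0$, so $M$ is proportional to $K$ by the Hodge index
theorem. The class $K$ is primitive, because $Y'$ contains a $(-1)$--curve. So $M$
is $-K$ or $-2K$. As $M^2=0$, the system $|M|$ has no base points. Neither has
$|-2K|$, and Bertini's theorem applies.

Suppose now that $K\cdot E>0$ for some integral curve $E$. By Riemann--Roch there
is $A\in|-K|$. It contains $E$, and $A\neq E$ because $K\cdot A=0$. For
$0<A'\leq A$ we have $h^1(\SO_{A'})=h^0(A'-A)$, which is $1$ if $A'=A$ and $0$
otherwise. So the components $\Gamma$ of $A$ are smooth rational curves, and two
distinct ones have intersection number at most $2$.

The map $\ST_{Y'}\to\bigoplus_\Gamma\SN_{\Gamma,Y'}$ has cokernel of finite
support. Its kernel contains $\ST_{Y'}(-A)\simeq\Omega_{Y'}$, with quotient
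supported on $A$, so this kernel has no $H^2$. Hence
$T_tT\to\bigoplus H^1(\SN_{\Gamma,Y'})$ is surjective. It vanishes on $T_tT'$, so
\[
\sum_\Gamma\max(0,-\Gamma^2-1)=\sum_\Gamma h^1(\SN_{\Gamma,Y'})\leq2.
\]
Since $E^2=-2-K\cdot E\leq-3$, it follows that $E^2=-3$ and $K\cdot E=1$, and that
the other components $\Gamma_i$ satisfy $K\cdot\Gamma_i\leq-1$. Write
$A=aE+\sum b_i\Gamma_i$. Then
\[
0=K\cdot A\leq a-\sum b_i,\qquad -1=A\cdot E\leq-3a+2\sum b_i\leq-a.
\]
So $a=1$ and all these inequalities are equalities. Thus $A=E+\Gamma_1$, where
$\Gamma_1$ is a $(-1)$--curve and $E\cdot\Gamma_1=2$. Let $\varepsilon:Y'\to Y''$
contract $\Gamma_1$. Then $K_{Y''}^2=1$, and $\varepsilon(E)$ is an integral
anticanonical curve with a double point at $\varepsilon(\Gamma_1)$. Since
$h^0(-K_{Y''})\geq2$, there is another integral curve $C\in|-K_{Y''}|$. It misses
the double point because $C\cdot\varepsilon(E)=1$. Therefore $E+\varepsilon^*C$ is a
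reduced member of $|-2K|$.
\end{proof}

\begin{remark}\label{sharp}
For each value $-10\leq K_Y^2\leq0$ both behaviors occur. The ten lines on the
quintic del Pezzo surface form a curve in $|-2K|$ with fifteen nodes (compare
\cite{Vin}). Blowing up $j$ of the nodes gives a surface with $K^2=5-j$ to which
Theorem~\ref{reduced} applies. On the other hand, let $Y$ be the blow--up of $\PP^2$
at $n\geq9$ general points. Then $h^0(-2K_Y)$ is $1$ if $n=9$ and $0$ if $n>9$, so
no $K3$ carpet on $Y$ is smoothable. The case $n=9$ shows that the conditions in
Proposition~\ref{necessary} are not sufficient.

When $-10\leq K_Y^2\leq-1$ and $|-2K_Y|$ is nonempty but has no reduced member,
we do not claim a more explicit form of the criterion than Theorem~\ref{main}, (2).
\end{remark}

\section{The Hilbert point of a smoothable $K3$ carpet}\label{hilbert.section}

Hilbert points of $K3$ carpets were found to be nonsingular on Enriques surfaces
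in~\cite{GGP}, and singular on $\FF_e$ for $e\geq3$ in~\cite{GP} and~\cite{BMR}. We
close by treating all smoothable carpets, in all embeddings. Recall that $Y$ is a
\emph{weak del Pezzo surface} if $-K_Y$ is nef and big.

\begin{lemma}\label{normal}
Let $\WY\subset\PP^N$ be a smoothable carpet on $Y$, with normal bundle $\SN$. Then
$H^1(\SN)\simeq H^1(Y,-2K_Y)$ and $H^2(\SN)=0$.
\end{lemma}

\begin{proof}
The complex $\LL^\vee$ on $\WY$ is $\ST_{\PP^N}|_{\WY}\to\SN$, in degrees $0$ and $1$.
By the Euler sequence and Corollary~\ref{embedded}, we have
$h^1(\ST_{\PP^N}|_{\WY})=h^2(\SO_{\WY})=1$ and $h^2(\ST_{\PP^N}|_{\WY})=0$. So
$H^2(\SN)\simeq H^3(\LL^\vee)$, and there is an exact sequence
\[
H^0(\SN)\longrightarrow H^1(\LL^\vee)\longrightarrow\CC\longrightarrow H^1(\SN)
\longrightarrow H^2(\LL^\vee)\longrightarrow0.
\]
By Lemma~\ref{pairing}, the bundle $L=\SO_{\WY}(1)$ does not extend to the
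first--order deformation $P(\at(L))$. So the first map is not surjective, and
$H^1(\SN)\simeq H^2(\LL^\vee)$.

We read the cohomology sheaves $\ST^0$ and $\ST^1$ of $\LL^\vee$ from the local
equation $z^2=0$. The sheaf $\ST^1$ is the line bundle on $Y$ dual to the one
generated by $z^2$, that is, $\ST^1=\omega_Y^{-2}$. The sheaf of derivations
$\ST^0$ has a filtration with quotients $\ST_Y\otimes\omega_Y$, $\SO_Y$ and
$\ST_Y$, generated respectively by $z\partial_x$ and $z\partial_y$, by
$z\partial_z$, and by $\partial_x$ and $\partial_y$. Hence $H^2(\ST^0)=0$. It
follows that $H^2(\LL^\vee)\simeq H^1(-2K_Y)$ and
$H^3(\LL^\vee)\simeq H^2(-2K_Y)=H^0(3K_Y)^*=0$.
\end{proof}

\begin{theorem}\label{hilbert}
Let $\WY\subset\PP^N$ be a smoothable carpet on $Y$. The Hilbert point of $\WY$ is
nonsingular if and only if $Y$ is an Enriques surface or a weak del Pezzo surface.
\end{theorem}

\begin{proof}
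The normal bundle of a $K3$ surface in $\PP^N$ has no higher cohomology
(see~\cite[Theorem 2.2]{GGP}). So, by Corollary~\ref{embedded}, the point $[\WY]$ lies
on a component of dimension $\chi(\SN)$. By Lemma~\ref{normal}, the tangent space at
$[\WY]$ has dimension $\chi(\SN)+h^1(-2K_Y)$. Thus the point is nonsingular if and
only if $H^1(-2K_Y)=0$. This holds on an Enriques surface, and it holds on a weak del
Pezzo surface by Kawamata--Viehweg vanishing.

Conversely, let $Y$ be rational with $H^1(-2K_Y)=0$. Then $h^0(-2K_Y)=1+3K_Y^2$, so
$K_Y^2\geq0$. The value $0$ is excluded by Theorem~\ref{degree}, (2). Hence
$K_Y^2\geq1$, and $-K_Y$ is effective. Suppose that $K_Y\cdot E>0$ for an integral
curve $E$. Then $-K_Y-E$ is effective, so
$H^2(-2K_Y-E)=H^0(3K_Y+E)^*=0$. Therefore $H^1(-2K_Y)$ surjects onto
$H^1(E,-2K_Y|_E)$. The latter group is not zero, because $-2K_Y|_E$ has degree at
most $-2$. This contradiction shows that $-K_Y$ is nef and big.
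\end{proof}

\begin{thebibliography}{BMR21}

\bibitem[AN06]{AN}
V. Alexeev and V.V. Nikulin, \emph{Del Pezzo and $K3$ surfaces}, MSJ Memoirs,
vol.~15, Math. Soc. Japan, Tokyo, 2006.

\bibitem[BM25]{BM}
P. Bangere and J. Mukherjee, \emph{Extendability of general $K3$ surfaces without
Gaussian maps and classification of non-prime Fano threefolds}, arXiv:2503.12661.

\bibitem[BMR21]{BMR}
P. Bangere, J. Mukherjee and D. Raychaudhury, \emph{$K3$ carpets on minimal rational
surfaces and their smoothings}, Internat. J. Math. \textbf{32} (2021);
arXiv:2006.16448.

\bibitem[BE95]{BE}
D. Bayer and D. Eisenbud, \emph{Ribbons and their canonical embeddings}, Trans. Amer.
Math. Soc. \textbf{347} (1995), 719--756.

\bibitem[Bin80]{Bin}
J. Bingener, \emph{Offenheit der Versalit\"at in der analytischen Geometrie}, Math. Z.
\textbf{173} (1980), 241--281.

\bibitem[BF03]{BF}
R.-O. Buchweitz and H. Flenner, \emph{A semiregularity map for modules and
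applications to deformations}, Compositio Math. \textbf{137} (2003), 135--210.

\bibitem[Dou74]{Dou}
A. Douady, \emph{Le probl\`eme des modules locaux pour les espaces
$\CC$-analytiques compacts}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974),
569--602.

\bibitem[Fer03]{Fer}
D. Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France
\textbf{131} (2003), 553--585.

\bibitem[Fle81]{Fle}
H. Flenner, \emph{Ein Kriterium f\"ur die Offenheit der Versalit\"at}, Math. Z.
\textbf{178} (1981), 449--473.

\bibitem[Fon93]{Fong}
L.Y. Fong, \emph{Rational ribbons and deformation of hyperelliptic curves},
J. Algebraic Geom. \textbf{2} (1993), 295--307.

\bibitem[FS86]{FS}
R. Friedman and F. Scattone, \emph{Type III degenerations of $K3$ surfaces}, Invent.
Math. \textbf{83} (1986), 1--39.

\bibitem[GGP08]{GGP}
F.J. Gallego, M. Gonz\'alez and B.P. Purnaprajna, \emph{$K3$ double structures on
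Enriques surfaces and their smoothings}, J. Pure Appl. Algebra \textbf{212} (2008),
981--993; arXiv:math/0604629.

\bibitem[GGP12]{GGP12}
F.J. Gallego, M. Gonz\'alez and B.P. Purnaprajna, \emph{Smoothable locally
Cohen--Macaulay and non Cohen--Macaulay multiple structures on curves},
arXiv:1211.5458.

\bibitem[GP97]{GP}
F.J. Gallego and B.P. Purnaprajna, \emph{Degenerations of $K3$ surfaces in projective
space}, Trans. Amer. Math. Soc. \textbf{349} (1997), 2477--2492.

\bibitem[Gon06]{Gon}
M. Gonz\'alez, \emph{Smoothing of ribbons over curves}, J. reine angew. Math.
\textbf{591} (2006), 201--235.

\bibitem[Gra74]{Gra}
H. Grauert, \emph{Der Satz von Kuranishi f\"ur kompakte komplexe R\"aume}, Invent.
Math. \textbf{25} (1974), 107--142.

\bibitem[Hor76]{Hor}
E. Horikawa, \emph{On deformations of holomorphic maps. III}, Math. Ann.
\textbf{222} (1976), 275--282.

\bibitem[Muk26]{Muk}
J. Mukherjee, \emph{Extendability of general prime $K3$ surfaces without Gaussian maps
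and classification of prime Fano threefolds}, with an appendix written jointly with
A. Deopurkar, arXiv:2611.10426.

\bibitem[MR20]{MR}
J. Mukherjee and D. Raychaudhury, \emph{Smoothing of multiple structures on embedded
Enriques manifolds}, arXiv:2002.05846.

\bibitem[RRV71]{RRV}
J.-P. Ramis, G. Ruget and J.-L. Verdier, \emph{Dualit\'e relative en g\'eom\'etrie
analytique complexe}, Invent. Math. \textbf{13} (1971), 261--283.

\bibitem[Vin83]{Vin}
E.B. Vinberg, \emph{The two most algebraic $K3$ surfaces}, Math. Ann. \textbf{265}
(1983), 1--21.

\end{thebibliography}
\end{document}
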